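\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Rough terms in strong divisibility sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
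We find the exact minimum, over all strong divisibility sequences with first term $1$, of the number of terms of index at most $N$ with no prime factor up to $z$. This gives the optimal form of a theorem of Browning and Verzobio, for all $N$ and $z$ and without their hypothesis. We also prove an asymptotic formula for every such sequence when $z=N^{o(1)}$. For almost all elliptic divisibility sequences we obtain an explicit asymptotic formula for $z$ as large as $e^{o(N)}$. Finally, we show that the density law suggested by computations with Mersenne numbers fails for almost all bases.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{strong divisibility sequence} (SDS) is a sequence $\{x_n\}_{n\in\N}$ of positive integers satisfying $\gcd(x_m,x_n)=x_{\gcd(m,n)}$. Every term is a multiple of $x_1$, and we always normalise so that $x_1=1$. The Fibonacci numbers, the Mersenne numbers and elliptic divisibility sequences are the standard examples. This paper asks how often the terms of a SDS are free of small prime factors. We first recall three strands of earlier work.

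\subsubsection*{Large prime factors}
Stewart \cite{St} proved that the largest prime factor of the $n$th term of a Lucas sequence grows faster than $n$. Murata and Pomerance \cite{MP} showed under GRH that the largest prime factor of $2^n-1$ exceeds $n^{4/3}/\log\log n$ for almost all $n$, and a recent preprint of Jaswal \cite{Ja} obtains $n^{3/2-\ve}$ unconditionally. Bounds of this kind do not control the least prime factor.

\subsubsection*{Sets of multiples}
Let $m_d$ be the least $n$ with $d\mid x_n$, or $\infty$ if there is none. Then
\begin{equation}\label{eq:rank}
d\mid x_n\iff m_d\mid n,
\end{equation}
by \cite[Lemma 2.1]{BV}. Thus we have to sift the indices by the moduli $m_p$, which need be neither prime nor coprime. Sieves by arbitrary moduli were studied by Erd\H{o}s and Ruzsa \cite{ER}, in terms of the sum of the reciprocals of the moduli. Hall's book \cite{Hall} treats the associated densities.

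\subsubsection*{Rough terms}
Put
\[
A(N,z)=\{n\le N: p\mid x_n\Rightarrow p>z\},\qquad
M(z)=\sum_{d\mid \prod_{p\le z}p}\frac{\mu(d)}{m_d}.
\]
Browning and Verzobio \cite[Theorems 1.2 and 1.7]{BV} assumed that $m_p<p^\alpha$ for some $\alpha$ and all large $p$. They proved that $M(z)\gg1/\log z$ and
\begin{equation}\label{eq:BV}
\#A\left(N,\tfrac12(\log N)(\log\log N)\right)\gg\frac N{\log\log N},
\end{equation}
with constants depending on the sequence. The size of $z$ in \eqref{eq:BV} is dictated by the Legendre formula \cite[Lemma 3.1]{BV}
\begin{equation}\label{eq:leg}
\#A(N,z)=NM(z)+O(2^{\pi(z)}).
\end{equation}
For Mersenne numbers they also proved $M(z)\ll1/\log\log z$, and reported computations suggesting that $M(z)\sim1/\log z$. We know of no later improvement of these results.

\medskip

Let $\Phi(N,z)$ count the integers $n\le N$ with no prime factor $p\le z$, and let $V(z)=\prod_{p\le z}(1-1/p)\sim e^{-\gamma}/\log z$. Our first result is the optimal form of \eqref{eq:BV}.

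\begin{theorem}\label{thm:min}
For every SDS and all $N\ge1$ and $z\ge2$, we have
\[
\#A(N,z)\ge\Phi(N,z)\qquad\text{and}\qquad M(z)\ge V(z).
\]
Both are equalities when $x_n=n$.
\end{theorem}

\begin{corollary}\label{cor:min}
Every SDS satisfies $\#A(N,z)\gg N/\log z$ for $2\le z\le N/2$, with an absolute implied constant.
\end{corollary}

\begin{proof}
In this range $\Phi(N,z)\asymp N/\log z$; see \cite[Chapter III.6]{Te}.
\end{proof}

Although $1/m_d$ is not multiplicative in general, the fundamental lemma of sieve theory turns out to hold for every SDS.

\begin{theorem}\label{thm:FL}
Let $2\le z\le N$ and $u=\log N/\log z$. Every SDS satisfies
\[
\#A(N,z)=NM(z)\left(1+O(e^{-u/4})\right),
\]
with an absolute implied constant. Moreover, $\#A(N,z)\asymp_\ve NM(z)$ if $z\le N^{1-\ve}$.
\end{theorem}

This gives an asymptotic formula for $z=N^{o(1)}$ and the order of magnitude for $z\le N^{1-\ve}$. Neither range can be enlarged (Remark \ref{rem:sharp}).

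These two elementary theorems deal with the class of all SDS. It remains to ask whether $N/\log z$ is the true order for the natural examples, and what happens to them when $z>N$. We answer both questions for almost all elliptic divisibility sequences. To $\bc=(c_1,c_2,c_3)\in\Z^3$ attach the curve and point
\[
E:\ Y^2=X^3+c_1X+c_0,\qquad P=(c_2,c_3),\qquad\text{where } c_0=c_3^2-c_2^3-c_1c_2.
\]
Call $\bc$ \emph{degenerate} if $E$ is singular or $P$ is torsion. Otherwise the $X$-coordinate of $nP$ has denominator $x_n^2$, and $\{x_n\}$ is a SDS \cite[Section 4]{BV}. An \emph{$H$-box} is a product of intervals of integers, each having at least $H$ elements. For $u>0$ define
\begin{gather*}
G_k(t_1,\dots,t_k)=\frac1{t_1\cdots t_k}\prod_{\emptyset\ne J\subseteq\{1,\dots,k\}}\min\Big(1,\sum_{j\in J}t_j\Big),\\
W(u)=\sum_{k\ge1}\frac1{k!}\int_{\substack{t_1+\dots+t_k=u\\ t_j>0}}G_k(\mathbf t)\,dt_1\cdots dt_{k-1},
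\end{gather*}
where the term $k=1$ is $G_1(u)=\min(1,1/u)$. We shall see that $W$ is positive and continuous, that it tends to $1$ as $u\to0$, and that its limit as $u\to\infty$ is
\[
W_\infty=e^{-\gamma}\Big(1+\sum_{k\ge1}\frac1{k!}\int_{[0,1]^k}G_k(\mathbf t)\,d\mathbf t\Big)\in(1.35,\,1.48).
\]

\begin{theorem}\label{thm:eds}
Let $N,z,H\to\infty$, with $\log z=o(N)$ and $\log z=o(\log H)$. Then all but a proportion $o(1)$ of the triples $\bc$ in any $H$-box are non-degenerate and satisfy
\[
\#A(N,z)\sim W\Big(\frac{\log N}{\log z}\Big)\frac N{\log z}
\qquad\text{and}\qquad M(z)\sim\frac{W_\infty}{\log z}.
\]
\end{theorem}

This is unconditional, and it covers the whole range of $N$ and $z\to\infty$ in which the main term tends to infinity. The exceptional set may depend on $N$ and $z$. There is a companion result for the family that contains the Mersenne numbers.

\begin{theorem}\label{thm:base}
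Fix $\ve>0$ and let $z,H\to\infty$ with $\log z=o(\log H)$. For all but $o(H)$ integers $2\le a\le H$, the SDS $x_n=(a^n-1)/(a-1)$ satisfies
\[
2e^{-\gamma}-\ve\le M(z)\log z\le2e^{1-\gamma}+\ve.
\]
\end{theorem}

Since $2e^{-\gamma}=1.12\ldots>1$, the law $M(z)\sim1/\log z$ has the right order but the wrong constant for almost all bases, in the sense of the theorem. We cannot decide it for the single base $a=2$; see Remark \ref{rem:mersenne}.

Our last result concerns an individual Lucas sequence $x_n=|\alpha^n-\beta^n|/|\alpha-\beta|$. Here $\alpha+\beta$ and $\alpha\beta$ are non-zero coprime integers, and $\alpha/\beta$ is not a root of unity. We need the following weak form of GRH.
\begin{itemize}
\item[(Z)] There is $\delta>0$ such that no finite-order Hecke $L$-function of a cyclotomic field containing the twelfth roots of unity has a zero with $\Re s>1-\delta$.
\end{itemize}
With $\delta=10^{-6}$, this is Theorem 1.2 of the recent preprint \cite{OA}. We have not checked that proof, so we display (Z) as an assumption. It is used only in the next theorem.

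\begin{theorem}\label{thm:lucas}
Assume \textup{(Z)}. For every Lucas sequence there is $\eta>0$ such that $\#A(N,z)\gg N/\log z$ for $2\le z\le N^{1+\eta}$. Moreover, $\liminf_{z\to\infty}M(z)\log z>e^{-\gamma}$.
\end{theorem}

Theorems \ref{thm:min} and \ref{thm:FL} are proved in Sections \ref{sec:min} and \ref{sec:FL}. Section \ref{sec:eds} treats elliptic divisibility sequences, the main external input being a theorem of Chandee, David, Koukoulopoulos and Smith \cite{CDKS}. Sections \ref{sec:base} and \ref{sec:cheb} contain the proofs of Theorems \ref{thm:base} and \ref{thm:lucas}. The letters $p,q,\ell$ denote primes, and $P^-(n)$ and $P^+(n)$ are the least and greatest prime factors of $n$.

\section{The extremal sequence}\label{sec:min}

Let $D_z$ be the set of $n\in\N$ divisible by no $m_p$ with $p\le z$. By \eqref{eq:rank} we have $A(N,z)=D_z\cap[1,N]$, and by \eqref{eq:leg} the density of $D_z$ is $M(z)$. Each $m_p$ exceeds $1$, because $x_1=1$. We may therefore define
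\[
\cR=\{P^+(m_p): p\le z,\ m_p<\infty\},
\]
a set of at most $\pi(z)$ primes. The next proof is a compression argument, of a type familiar from extremal number theory (compare \cite{AK}).

\begin{proof}[Proof of Theorem \ref{thm:min}]
Put $k=\pi(z)$. Let $p_1<p_2<\cdots$ be all the primes, and let $r_1<r_2<\cdots$ be those outside $\cR$. At least $j$ of the first $k+j$ primes lie outside $\cR$, so $r_j\le p_{k+j}$. Hence
\[
\prod_{j\ge1}p_{k+j}^{e_j}\longmapsto\prod_{j\ge1}r_j^{e_j}
\]
is an injection on the integers free of primes $p\le z$, and it increases none of them. Its values have no prime factor in $\cR$, so they lie in $D_z$. This proves the first inequality. The second follows on dividing by $N$ and letting $N\to\infty$.
\end{proof}

\section{A fundamental lemma for a SDS}\label{sec:FL}

Our substitute for multiplicativity is that $D_z$ is divisor closed. Let $D\subseteq\N$ be any divisor closed set and let $\cP$ be a finite set of primes. Write $\langle\cP\rangle$ for the set of integers composed of primes in $\cP$, and put
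\[
D^{\cP}=D\cap\langle\cP\rangle,\qquad \Sigma_{\cP}=\sum_{a\in D^{\cP}}\frac1a,\qquad V_{\cP}=\prod_{p\in\cP}\Big(1-\frac1p\Big).
\]
The integers whose largest divisor in $\langle\cP\rangle$ belongs to $D$ form a set of density $V_{\cP}\Sigma_{\cP}$. This set contains $D$. It equals $D$ if $D$ is the set of non-multiples of certain elements of $\langle\cP\rangle$. In particular, for $D=D_z$,
\begin{equation}\label{eq:dens}
M(z)\le V_{\cP}\Sigma_{\cP},
\end{equation}
with equality if every finite $m_p$ with $p\le z$ lies in $\langle\cP\rangle$.

\begin{lemma}\label{lem:closed}
For any function $h:\N\to[0,\infty)$ we have
\[
\sum_{a\in D^{\cP}}\frac1a\sum_{d\mid a}h(d)\le\Sigma_{\cP}\sum_{d\in\langle\cP\rangle}\frac{h(d)}d.
\]
\end{lemma}

\begin{proof}
If $a=da'\in D^{\cP}$, then $d\in\langle\cP\rangle$ and $a'\in D^{\cP}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FL}]
Theorem \ref{thm:min} gives $M(z)\gg1/\log N$, and we may assume that $N$ is large. If $z\le\log N$, the relative error in \eqref{eq:leg} is $O(N^{-1/2})$, and $N^{-1/2}\le e^{-u/4}$. So suppose that $z>\log N$.

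Let $D$ be the set of non-multiples of those $m_p$ with $p\le z$ and $m_p\le N^2$. It agrees with $D_z$ up to $N$, and its density lies between $M(z)$ and $M(z)+1/N$. Put $y=z^4$ and $\eta=1/\log y$, so that $\eta\le1/8$ and $N^{-\eta}=e^{-u/4}$. Let $F$ be the product of the primes exceeding $y$ that divide a retained modulus. There are at most $2z\log N/\log y\le z^2$ such primes, whence
\begin{equation}\label{eq:F}
\sum_{p\mid F}p^{-1/2}\le1,\qquad\sum_{f\mid F}f^{-1/2}\ll1.
\end{equation}
Let $\cP$ consist of the primes up to $y$ and the primes dividing $F$. Then $V_{\cP}\asymp V(y)$, and $D$ has density $V_{\cP}\Sigma_{\cP}$. Sorting integers by their largest divisor in $\langle\cP\rangle$ gives
\begin{equation}\label{eq:decomp}
\#A(N,z)=\sum_{a\in D^{\cP}}\sum_{f\mid F}\mu(f)\,\Phi\Big(\frac N{af},y\Big).
\end{equation}
For all $X>0$ we have
\begin{equation}\label{eq:Phi}
\Phi(X,y)=XV(y)+O\big(X^{1-\eta}V(y)\big)+O(\one_{X\ge1}).
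\end{equation}
This is the classical fundamental lemma when $X\ge y$, and it is trivial when $X<y$. The main term of \eqref{eq:Phi} contributes $NV_{\cP}\Sigma_{\cP}=NM(z)+O(1)$ to \eqref{eq:decomp}.

For the first error term, write $a^\eta=\sum_{d\mid a}h(d)$, where $h$ is multiplicative and non-negative. Lemma \ref{lem:closed} yields
\[
\sum_{a\in D^{\cP}}a^{\eta-1}\le\Sigma_{\cP}\prod_{p\in\cP}\frac{1-p^{-1}}{1-p^{\eta-1}}
\le\Sigma_{\cP}\exp\Big(O\Big(\sum_{p\in\cP}\frac{p^\eta-1}p\Big)\Big)\ll\Sigma_{\cP},
\]
by \eqref{eq:F} and the bound $p^\eta-1\ll\eta\log p$ for $p\le y$. This error term therefore contributes $O(N^{1-\eta}M(z))$.

The second error term contributes $O(\sum_{f\mid F}B(N/f))$, where $B(X)$ counts the elements of $D^{\cP}$ up to $X$. The terms $f>\sqrt N$ give $O(N^{3/4})$, by \eqref{eq:F}. For the others we insert a logarithmic weight, as in the standard upper bound for sums of multiplicative functions \cite[Chapter III.3]{Te}. For $t\ge1$,
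\[
\psi_{\cP}(t):=\sum_{p\in\cP,\ p^j\le t}\log p\ll\min(t,y\log t)\ll t^{1-\eta},
\]
as one sees by treating $t\le y^2$ and $t>y^2$ separately. Since $D$ is divisor closed, for $X\ge\sqrt N$ we get
\[
B(X)-\sqrt X\le\frac2{\log X}\sum_{\substack{a\in D^{\cP}\\a\le X}}\log a
\le\frac2{\log X}\sum_{\substack{a\in D^{\cP}\\a\le X}}\psi_{\cP}\Big(\frac Xa\Big)
\ll\frac{X^{1-\eta}\Sigma_{\cP}}{\log N}.
\]
Now $1/\log N\ll V(y)$, because $y\le N^4$. The second error term is thus $O(N^{3/4}+N^{1-\eta}M(z))=O(N^{1-\eta}M(z))$ in total. This proves the first assertion, and with it the upper bound in the second.

For the lower bound we adapt a construction of Erd\H{o}s and Ruzsa \cite{ER}. Let $z\le N^{1-\ve}$. As $1\in D_z$, we may take $N$ large in terms of $\ve$. Put $X=N^{\ve/3}$ and let $a\in D_z$ with $a\le X$. There are $\gg N/(a\log N)$ primes $q\notin\cR$ in $(N/2a,N/a]$, and they all exceed $X$. For such $q$ we have $aq\in D_z$: a modulus $m_p$ dividing $aq$ but not $a$ would have $P^+(m_p)=q$. The products $aq$ are distinct, so
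\[
\#A(N,z)\gg\frac N{\log N}\sum_{a\in D_z,\ a\le X}\frac1a.
\]
Apply Lemma \ref{lem:closed} with $D=D_z$, with $h$ the von Mangoldt function, and with $\cP$ the set of primes up to $X^{1/4}$. We obtain
\[
\sum_{a\in D^{\cP}}\frac{\log a}a\le\Sigma_{\cP}\sum_{p\le X^{1/4}}\frac{\log p}{p-1}\le\tfrac12\Sigma_{\cP}\log X.
\]
So the terms $a\le X$ make up at least half of $\Sigma_{\cP}$. Finally, \eqref{eq:dens} gives $\Sigma_{\cP}\gg\ve M(z)\log N$, as required.
\end{proof}

\begin{remark}\label{rem:sharp}
For $x_n=n$ and fixed $u>1$, the ratio $\#A(N,z)/(NM(z))$ tends to $e^\gamma\omega(u)$, where $\omega$ is Buchstab's function. This differs from $1$ for arbitrarily large $u$.

Next suppose that $z\le N$ and $z=N^{1-o(1)}$. Any list $(m_p)_{p\le z}$ of integers exceeding $1$ comes from a SDS, namely $x_n=\prod_{p\le z,\,m_p\mid n}p$. Let the list run through the integers in $(N^{1-\theta},\pi(z)]$, where $\theta\to0$ sufficiently slowly. Then $M(z)\to1$, since the integers with a divisor in $(Y,Y^{1+o(1)}]$ have density $o(1)$ as $Y\to\infty$ \cite{Er}. But almost every $n\le N$ exceeds $N^{1-\theta/2}$ and has a prime factor $q\in(N/\pi(z),N^{\theta/2}]$, and then $n/q$ is on the list. Hence $\#A(N,z)=o(NM(z))$.
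\end{remark}

\section{Elliptic divisibility sequences}\label{sec:eds}

In this section and the next, probabilities and expectations refer to a uniformly random point of an $H$-box, and $z\to\infty$ with $\log z=o(\log H)$. We shall fix the index $n$ and sieve the parameters, for which the density function is multiplicative.

\begin{lemma}\label{lem:box}
Fix $r\in\N$ and $\kappa>0$. For $p\le z$ let $\Omega_p\subset\F_p^r$ have $g(p)p^r$ elements. Suppose that $g(p)\le1/2$ and
\[
\sum_{w<p\le w'}g(p)\le\kappa\log\frac{\log w'}{\log w}+\kappa\qquad(2\le w\le w'\le z).
\]
Then a random point of an $H$-box in $\Z^r$ avoids every $\Omega_p$ with probability $(1+o(1))\prod_{p\le z}(1-g(p))$, uniformly in the sets $\Omega_p$.
\end{lemma}

\begin{proof}
Let $f\le H^{1/4}$ divide $\prod_{p\le z}p$. The probability of lying in $\Omega_p$ for all $p\mid f$ is $(1+O(f/H))\prod_{p\mid f}g(p)$. Apply the fundamental lemma \cite[Lemma 6.3]{IK} with level $H^{1/4}$ and dimension $2\kappa$. The relative error in the main term is $o(1)$. The remainders total $O(H^{-1/2})$, which is negligible because the product is $\gg(\log z)^{-2\kappa}$.
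\end{proof}

By Mazur's theorem the degenerate triples lie on a fixed hypersurface, so they have probability $O(1/H)$. Call $p$ \emph{regular} for $\bc$ if $p\ge5$, if $p\nmid\gcd(c_0,c_1)$, and if $P$ is non-singular modulo $p$. A prime $p\ge5$ is irregular for at most $2p$ of the $p^3$ classes of $\bc$.

For regular $p$ let $m_p^*$ be the order of $P$ in the group of non-singular points modulo $p$, and otherwise put $m_p^*=\infty$. Then $m_p^*$ depends only on $\bc\bmod p$. If $\bc$ is non-degenerate and $p$ is regular, then $E$ has good or multiplicative reduction and $m_p^*=m_p$. Put
\[
\nu_p(d)=p^{-3}\,\#\{\bc\in\F_p^3: m_p^*=d\}\qquad(d\ge2).
\]
There are at most $p$ nodal equations modulo $p$, and each has a cyclic group of order $p\pm1$. Their contribution to $\nu_p(d)$ is therefore at most
\begin{equation}\label{eq:nodal}
dp^{-2}\,\one_{p\equiv\pm1\bmod d}.
\end{equation}

\begin{lemma}\label{lem:large}
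If $d\ge2$ and $p>d^5$, then $\nu_p(d)=1/p+O(p^{-11/10})$.
\end{lemma}

\begin{proof}
Let $d\ge4$. Pairs $(E,P)$ over $\F_p$, with $E$ elliptic and $P$ of order $d$, have no non-trivial automorphisms and are classified by $Y_1(d)(\F_p)$. The curve $X_1(d)$ is smooth and geometrically irreducible over $\F_p$, with genus $O(d^2)$ and $O(d^2)$ cusps \cite{KM}. By Weil's bound there are $p+O(d^2\sqrt p)$ pairs. Each comes from exactly $p-1$ triples $(v^4c_1,v^2c_2,v^3c_3)$, with $v\in\F_p^\times$. Together with \eqref{eq:nodal}, this gives $\nu_p(d)=1/p+O(d^2p^{-3/2})$, which suffices.

A non-singular point $P$ has order $2$ if and only if $c_3=0$. It has order $3$ if and only if $c_3\ne0$ and the tangent slope $\lambda=(3c_2^2+c_1)/(2c_3)$ satisfies $\lambda^2=3c_2$; these triples are parametrised by $(\lambda,c_3)$. In both cases there are $p^2+O(p)$ regular triples.
\end{proof}

Let $\mathcal D$ be a set of one or two integers $d\ge2$. Apply Lemma \ref{lem:box} to the conditions $m_p^*=d$, for $d\in\mathcal D$ and $p>\max(d^5,p_0)$, where $p_0$ is a large absolute constant. By Lemma \ref{lem:large},
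\begin{equation}\label{eq:upper}
\Pr\big(m_p^*\notin\mathcal D\text{ for all }p\le z\big)\ll\prod_{d\in\mathcal D}\frac{\log d}{\log z}.
\end{equation}
An asymptotic formula also requires the primes $p\le d^5$. We can handle these for almost all $d$. Write $\log^+=\max(\log,0)$.

\begin{lemma}\label{lem:small}
There is a set $\cE$ of integers $d\ge2$, with $\sum_{d\in\cE,\,d>X}1/d\ll(\log X)^{-2}$ for $X\ge2$, having the following property. Fix $\ve>0$ and let $d\to\infty$, with $d\notin\cE$ and $P^-(d)>d^\ve$. Then $\sum_p\nu_p(d)^2=o(1)$ and, uniformly for $w\ge2$,
\[
\sum_{p\le w}\nu_p(d)=\log^+\frac{\log w}{\log d}+o(1).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:large} and Mertens' theorem, it suffices to prove the formula for $w\le d^5$ and to show that $\max_{p\le d^5}\nu_p(d)=o(1)$. We may ignore nodal curves, since \eqref{eq:nodal} sums to $O(1/d)$.

For $m\ge2$ let $h_p(m)$ count the isomorphism classes of elliptic curves $E/\F_p$ with $m$ points, weighted by $1/\#\Aut_{\F_p}(E)$. It vanishes unless $|p-m-1|\le2\sqrt m$, and Deuring's formula gives $h_p(m)\ll\sqrt m\log^2m$ (see \cite[Section 1]{Le}). Each class has $(p-1)/\#\Aut_{\F_p}(E)$ short Weierstrass equations. The elliptic curves therefore contribute
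\[
\frac{p-1}{p^3}\sum_{E}\frac{r_d(E)}{\#\Aut_{\F_p}(E)}
\]
to $\nu_p(d)$, where $r_d(E)$ is the number of points of order $d$ in $E(\F_p)$.

We claim that $r_d(E)$ may be replaced by $\varphi(d)\one_{d\mid m}$, where $m=\#E(\F_p)$. Write $E(\F_p)[d]\cong\Z/g\Z\times\Z/g'\Z$ with $g\mid g'\mid d$. If $g=1$ the two quantities are equal. If $g>1$, then $g^2\mid m$, the Weil pairing gives $p\equiv1\bmod g$, and $r_d(E)\le gd\,\one_{gd\mid m}$. Given $m$ and $g$, there are $O(\sqrt m/g)$ possible $p$. Summed over $p\le d^5$, the absolute error in the replacement is thus
\[
\ll\sum_{\substack{g\mid d\\g>1}}\ \sum_{f\in\{d,gd\}}\ \sum_{\substack{m\le2d^5\\f\mid m}}\frac f{m^2}\cdot\frac{\sqrt m}g\cdot\sqrt m\log^2m
\ll_\ve d^{-\ve}\log^3d.
\]
This proves the claim. Since $\varphi(d)\sim d$, and $p\sim m$ whenever $h_p(m)\neq0$ and $d\mid m$, we may now work with
\[
\nu_p'(d)=\sum_{k\ge1}\frac{h_p(kd)}{k^2d}
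\]
in place of $\nu_p(d)$. This sum vanishes unless $p\gg d$. It has $O(1+\sqrt p/d)$ non-zero terms, each $O(dp^{-3/2}\log^2p)$. Hence $\max_p\nu_p'(d)=o(1)$.

Put $R(m)=m^{-1}\sum_ph_p(m)\ll\log^2m$ and $T(Y)=\sum_{k\le Y}R(kd)/k$. Then $\sum_{p\le w}\nu'_p(d)$ lies between $T(w/2d)$ and $T(2w/d)$. It remains to show that
\begin{equation}\label{eq:T}
T(Y)=\log\frac{\log(Yd)}{\log d}+o(1)\qquad(1\le Y\le2d^4).
\end{equation}

Let $C(m)=\prod_\ell C_\ell(m)$, where
\[
C_\ell(m)=\begin{cases}
1-\dfrac{1+\ell\,\one_{\ell\nmid m-1}}{(\ell-1)^2(\ell+1)}&\text{if }\ell\nmid m,\\[3mm]
\dfrac\ell{\ell-1}\Big(1-\dfrac1{\ell^j(\ell-1)}\Big)&\text{if }\ell^j\,\|\,m,\ j\ge1,
\end{cases}
\]
and put $\Delta(m)=R(m)-C(m)/\log m$. Building on work of David and Smith \cite{DS}, it is proved in \cite[Theorem 1.8]{CDKS} that
\[
\sum_{1<m\le x}m|\Delta(m)|\ll_B x^2(\log x)^{-B}\qquad\text{for every }B>0.
\]
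Since $\Delta(m)\ll\log^2m$, the Cauchy--Schwarz inequality on dyadic intervals gives
\[
\sum_{X<d\le2X}\ \sum_{k\le2d^4}\frac{|\Delta(kd)|}k
\le2X\sum_{X<m\le64X^5}\frac{\tau(m)|\Delta(m)|}m\ll\frac X{\log^4X}.
\]
Let $\cE$ be the set of $d\ge2$ for which the inner sum on the left exceeds $1/\log d$. It has $O(X/\log^3X)$ elements in $(X,2X]$, so it is as sparse as claimed. For $d\notin\cE$ we may replace $R(kd)$ by $C(kd)/\log(kd)$ in $T(Y)$.

Each $C_\ell$ extends continuously to $\Z_\ell$ and has mean $1$. Indeed, the classes $m\not\equiv0,1$, the class $m\equiv1$ and the class $m\equiv0$ modulo $\ell$ contribute the three terms of
\[
\frac{(\ell-2)^2}{(\ell-1)^2}+\frac{\ell^2-\ell-1}{(\ell-1)^2(\ell+1)}+\frac{\ell^2-2}{(\ell-1)^2(\ell+1)}=1.
\]
For fixed $L$, the mean of $\prod_{\ell\le L}C_\ell(kd)$ over $k\le Y$ therefore tends to $1$ as $Y\to\infty$, uniformly for $P^-(d)>L$. Moreover,
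\[
C(m)-\prod_{\ell\le L}C_\ell(m)\ll\frac m{\varphi(m)}\Big(\frac1L+\sum_{\ell\mid m,\ \ell>L}\frac1\ell\Big).
\]
For $m=kd$ the right side has mean $O(1/L)+o(1)$ over $k\le Y$, because $\sum_{\ell\mid d}1/\ell=o(1)$. Thus $\sum_{k\le Y}C(kd)$ is $O(Y)$ for all $Y\ge1$, and is $(1+o(1))Y$ uniformly for $Y\ge\log d$. Partial summation now gives \eqref{eq:T}.
\end{proof}

\begin{lemma}\label{lem:W}
The function $W$ is positive and continuous. It tends to $1$ at $0$ and to $W_\infty$ at infinity, and $\frac{29}{12}\le e^\gamma W_\infty\le e-\frac1{12}$.
\end{lemma}

\begin{proof}
After the substitution $\mathbf t=u\mathbf s$, the $k$th term of $W(u)$ is
\begin{equation}\label{eq:Wk}
\frac{1}{k!}\int_{\substack{s_1+\dots+s_k=1\\s_j>0}}u^{k-1}G_k(u\mathbf s)\,ds_1\cdots ds_{k-1}.
\end{equation}
Since $0<G_k\le1$, dominated convergence gives continuity and the limit at $0$.

Next, split the domain according to the number $j$ of variables $t_i\le1$ and the number $l$ of variables $t_i>1$. A set $J$ containing one of the latter contributes a factor $1$ to the product in $G_k$. The terms with $l=0$ total at most $\sum_{k\ge u}1/k!$. The others total
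\[
\omega(u)+\sum_{j\ge1}\frac1{j!}\int_{[0,1]^j}G_j(\mathbf t)\,\omega(u-t_1-\dots-t_j)\,d\mathbf t,
\]
where
\[
\omega(v)=\sum_{l\ge1}\frac1{l!}\int_{\substack{t_1+\dots+t_l=v\\t_i>1}}\frac{dt_1\cdots dt_{l-1}}{t_1\cdots t_l}
\]
is Buchstab's function. This is bounded and tends to $e^{-\gamma}$ \cite[Chapter III.6]{Te}, so $W(u)\to W_\infty$. Finally, $\int_{[0,1]^j}G_j$ equals $1$ for $j=1$, equals $5/6$ for $j=2$, and always lies in $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eds}]
Put $u=\log N/\log z$ and $\Xi=N/\log z$, so that $\Xi\to\infty$. Set $W(0)=1$. By passing to subsequences we may assume that $u\to u_0\in[0,\infty]$. Suppose first that $u_0<\infty$, and fix $\ve\in(0,1/4)$.

Let $I_n$ be the indicator of the event that no $m_p^*$ with $p\le z$ divides $n$. Let $\cN$ be the set of $1<n\le N$ that have $P^-(n)>N^\ve$ and no divisor in $\cE$. We shall compare $\#A(N,z)$ with $Z=\sum_{n\in\cN}I_n$.

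\smallskip\noindent\emph{Indices outside $\cN$.}
By \eqref{eq:upper}, the index $1$ and the primes up to $N^\ve$ contribute $O(1+N^\ve/\log z)=o(\Xi)$ to $\sum_{n\le N}\EE I_n$. There are $O_\ve(N/\log^2N)$ integers $n\le N$ with $P^-(n)>N^\ve$ and a divisor in $\cE$. Each has $\EE I_n\ll u$, so they also contribute $o(\Xi)$.

Every other index outside $\cN$ has the form $n=q_1q_2r$, where $q_1\le q_2$, $q_1\le N^\ve$, and $r$ has no prime factor below $q_2$. Taking $\mathcal D=\{q_1,q_1q_2\}$ in \eqref{eq:upper} gives $\EE I_n\ll\log q_1\log q_2/\log^2z$. There are $O(1+N/(q_1q_2\log q_2))$ choices of $r$. Summing over $q_1\le q_2\le N/q_1$, we find that these indices contribute
\[
\ll\frac N{\log^2z}\sum_{q_1\le N^\ve}\frac{\log q_1}{q_1}\Big(1+\log\frac{\log N}{\log q_1}\Big)\ll\sqrt\ve\,u\,\Xi.
\]

\smallskip\noindent\emph{Irregular primes.}
Let $\bc$ be non-degenerate. Every $n\in A(N,z)$ has $I_n=1$. Conversely, if $n\in\cN$ and $I_n=1$, then $n\in A(N,z)$ unless $m_p\mid n$ for an irregular $p\le z$. The expected number of irregular primes $p\le z$ is $O(1)$.

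If $u_0>0$, each of them removes at most $N^{1-\ve}=o(\Xi)$ elements of $\cN$, because $m_p\mid n$ forces $m_p>N^\ve$. If $u_0=0$, each removes at most one prime of $\cN$. In this case the $O_\ve(N/\log N)$ composite elements of $\cN$ have $\EE I_n\ll u^2$ by \eqref{eq:upper}, and so contribute $O_\ve(u\Xi)=o(\Xi)$ altogether. Restricting to non-degenerate $\bc$, we have shown that
\begin{equation}\label{eq:compare}
\EE\,\big|\#A(N,z)-Z\big|\ll(\sqrt\ve\,u_0+o(1))\,\Xi.
\end{equation}

\smallskip\noindent\emph{The mean of $Z$.}
An integer $n\in\cN$ has at most $2^{1/\ve}$ divisors, and Lemma \ref{lem:small} applies to each divisor $d>1$. Hence Lemma \ref{lem:box} applies with $g(p)=\sum_{1<d\mid n}\nu_p(d)$, and $\sum_pg(p)^2=o(1)$. Uniformly for $n\in\cN$, it gives
\[
\EE I_n=(1+o(1))w(n),\qquad w(n)=\prod_{1<d\mid n}\min\Big(1,\frac{\log d}{\log z}\Big).
\]
As $w(n)\le u$, we change $\sum_{n\in\cN}w(n)$ by $o(\Xi)$ if we sum instead over all square-free $1<n\le N$ with $P^-(n)>N^\ve$.

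Write such an integer as $q_1\cdots q_k$, with $q_j=N^{s_j}$. Then $w(n)/u=s_1\cdots s_k\,u^{k-1}G_k(u\mathbf s)$, which converges uniformly to a continuous function of $\mathbf s$ as $u\to u_0$. For any continuous $f$, the prime number theorem gives
\[
\sum_{\substack{q_1\cdots q_k\le N\\q_j>N^\ve}}f(\mathbf s)
=\frac N{\log N}\bigg(\int_{\substack{s_1+\dots+s_k=1\\s_j>\ve}}f(\mathbf s)\frac{ds_1\cdots ds_{k-1}}{s_1\cdots s_k}+o(1)\bigg).
\]
It follows that $\EE Z=(W_\ve(u_0)+o(1))\Xi$, where $W_\ve$ is obtained from $W$ by imposing $s_j>\ve$ in \eqref{eq:Wk}, and $W_\ve(0)=1$.

\smallskip\noindent\emph{The variance of $Z$.}
If $n,n'\in\cN$ are coprime, they share no divisor $d>1$, and the same argument gives $\EE I_nI_{n'}=(1+o(1))w(n)w(n')$. There are $O(N^{2-\ve})$ pairs $n\ne n'$ in $\cN$ with a common factor. Each has $\EE I_nI_{n'}\ll u^2$, by \eqref{eq:upper} with $\mathcal D=\{n,n'\}$, so they contribute $o(\Xi^2)$ to $\EE Z^2$. The diagonal contributes $\EE Z=o(\Xi^2)$. Hence $Z$ has variance $o(\Xi^2)$, and $Z/\Xi\to W_\ve(u_0)$ in probability.

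As $\ve\to0$ we have $W_\ve(u_0)\to W(u_0)$. By \eqref{eq:compare} and Markov's inequality, $\#A(N,z)/\Xi\to W(u_0)$ in probability.

\smallskip\noindent\emph{The density, and the case $u_0=\infty$.}
Apply what we have proved with $z^U$ in place of $N$, where $U$ is large and fixed. By Theorem \ref{thm:FL},
\[
M(z)\log z=(W(U)+o(1))\big(1+O(e^{-U/4})\big)
\]
with probability $1-o(1)$. Letting $U\to\infty$ shows that $M(z)\log z\to W_\infty$ in probability. If $u_0=\infty$, then Theorem \ref{thm:FL} also gives $\#A(N,z)\sim NM(z)$, and the proof is complete.
\end{proof}

\section{Averaging over the base}\label{sec:base}

Let $x_n=(a^n-1)/(a-1)$. We average over $a$, as Goldfeld \cite{Go1} did for Artin's conjecture. We have $m_p=\infty$ if $p\mid a$, and $m_p=p$ if $a\equiv1\bmod p$. Otherwise $m_p$ is the order of $a$ modulo $p$. For a prime $q$, the proportion of classes $a\bmod p$ with $m_p=q$ is now
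\[
\nu_p(q)=\frac{(q-1)\one_{p\equiv1\bmod q}+\one_{p=q}}p\le\frac12.
\]
An analogue of Lemma \ref{lem:small} would require primes in progressions to moduli beyond the Bombieri--Vinogradov range. We avoid this by combining convexity with Chebyshev's device, in the form used for shifted primes in \cite{Go2}.

\begin{proof}[Proof of Theorem \ref{thm:base}]
Let $I_q$ be the indicator of $q\in D_z$, and put $T=\sum_{q\le z}I_q/q$. Equality holds in \eqref{eq:dens} when $\cP$ is the set of primes up to $z$. Since $D_z$ is divisor closed,
\begin{equation}\label{eq:sand}
1+T\le\frac{M(z)}{V(z)}\le\exp\Big(T+\sum_{q\le z}\frac{I_q}{q(q-1)}\Big).
\end{equation}
For fixed $q$ the series $\sum_p\nu_p(q)$ diverges, so $\EE I_q\to0$. The last sum in \eqref{eq:sand} therefore has mean $o(1)$. It suffices to prove that, for every fixed $\ve>0$, we have $1-\ve\le T\le1+\log2+\ve$ with probability $1-o(1)$.

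Fix $\theta\in(2,3)$. Call $q$ \emph{good} if
\[
\bigg|\sum_{q^\theta<p\le w}\nu_p(q)-\log\frac{\log w}{\theta\log q}\bigg|\le\frac1{\log q}\qquad\text{for all }w\ge q^\theta.
\]
By partial summation the left side is $O(qe_q)$, where
\[
e_q=\sum_{j:\,2^j\ge q^\theta}2^{-j}\max_{2\le x\le2^j}\Big|\pi(x;q,1)-\frac{\li(x)}{q-1}\Big|.
\]
The Bombieri--Vinogradov theorem gives $\sum_qe_q\log q<\infty$. Hence the primes that are not good have a convergent sum of reciprocals, and they contribute $o(1)$ to $\EE T$ by dominated convergence. Put $t_q=\log q/\log z$. For good $q$, Lemma \ref{lem:box}, applied to the primes $p>q^\theta$, gives
\begin{equation}\label{eq:Iq}
\EE I_q\le(1+o(1))\min\big(1,\ \theta t_qe^{1/\log q}\big).
\end{equation}
By Mertens' estimates, $\EE T\le1+\log\theta+o(1)$.

Give each prime $q\le z$ the weight $\rho(q)=t_q/q$. Mertens' estimates show that
\begin{equation}\label{eq:mom}
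\sum_{q\le z}\rho(q)\big(\log(1/t_q)\big)^j=j!+o(1)\qquad(j=0,1,2).
\end{equation}
Put $S_q=\sum_{p\le z}\nu_p(q)$ and $S_q'=\sum_p\nu_p(q)^2$. Since $\sum_{q\mid p-1}\log q\le\log p$, we have
\begin{equation}\label{eq:cheby}
\sum_{q\le z}\rho(q)S_q\le\frac1{\log z}\Big(\sum_{p\le z}\frac{\log p}p+O(1)\Big)=1+o(1).
\end{equation}
Also $S_q'\le q^{-2}+\sum_kk^{-2}\one_{kq+1\text{ prime}}$. For fixed $k$, Brun's sieve shows that the primes $q$ with $kq+1$ prime have total weight $o(1)$. Thus $\sum_{q\le z}\rho(q)S_q'=o(1)$, and there is $\xi=o(1)$ such that $S_q'\le\xi$ outside a set of weight $o(1)$.

Fix a large $L$. Let $\cQ$ be the set of good primes $q\in(z^{1/L},z]$ with $S_q\le L$ and $S_q'\le\xi$. By \eqref{eq:cheby}, the other primes up to $z$ have weight at most $2/L+o(1)$. Put $T_1=\sum_{q\in\cQ}I_q/q$. Then \eqref{eq:Iq} gives $\EE(T-T_1)\ll1/L+o(1)$.

For distinct $q,q'\in\cQ$, Lemma \ref{lem:box} gives $\EE I_q\sim e^{-S_q}$ and $\EE I_qI_{q'}\sim e^{-S_q-S_{q'}}$ uniformly. Hence $T_1$ has variance $o(1)$. Using $e^x\ge1+x$, we also get
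\begin{align*}
\EE T_1+o(1)&=\sum_{q\in\cQ}\rho(q)\exp\big(\log(1/t_q)-S_q\big)\\
&\ge\sum_{q\in\cQ}\rho(q)\big(1+\log(1/t_q)\big)-\sum_{q\le z}\rho(q)S_q.
\end{align*}
By \eqref{eq:mom} and the Cauchy--Schwarz inequality, the first sum on the last line is $2+O(L^{-1/2})+o(1)$. The second is at most $1+o(1)$, by \eqref{eq:cheby}. Since also $\EE T_1\le\EE T$, the inequalities of Chebyshev and Markov show that
\[
1-O(L^{-1/2})\le T\le1+\log\theta+O(L^{-1/2})
\]
with probability at least $1-O(L^{-1/2})-o(1)$. We conclude by taking $\theta$ close to $2$ and letting $L\to\infty$.
\end{proof}

\begin{remark}\label{rem:mersenne}
Take $a=2$. If $2^q-1$ were prime for all large primes $q$, then \eqref{eq:sand} would give $M(z)\gg\log\log z/\log z$. So even the upper bound $M(z)\ll1/\log z$ implies that $2^q-1$ is composite for infinitely many primes $q$. To our knowledge this remains open.
\end{remark}

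\section{A Chebotarev argument for Lucas sequences}\label{sec:cheb}

We combine an upper bound sieve with the Chebotarev density theorem in Kummer fields, as Murata and Pomerance \cite{MP} did for $2^n-1$ under GRH. Inert primes are treated in the manner of Roskam \cite{Ro}. Assume (Z), with $\delta\le1/2$. Implied constants may depend on $\delta$ and on the sequence.

Put $\lambda=\alpha/\beta$, $K=\Q(\alpha)=\Q(\lambda)$ and $B=2|\alpha\beta(\alpha-\beta)^2|$. Let $K_k$ be the field generated by all the $k$th roots of $\lambda$. It is Galois over $\Q$, because every conjugate of $\lambda$ is $\lambda^{\pm1}$, and it is unramified outside $kB$. Since $\lambda$ is not a root of unity, Kummer theory gives $[K_k:\Q]\asymp k\varphi(k)$ (see \cite{PS}).

\begin{lemma}\label{lem:cheb}
Let $X$ be large, $k\le X^{\delta/10}$ and $\epsilon=\pm1$. The number of primes $q\in(X,2X]$ for which $p=kq+\epsilon$ is a prime with $m_p=q$ is
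\[
\ll\frac k{\varphi(k)^2}\,\frac X{\log^2X}+X^{1-\delta/2}\log^2X.
\]
\end{lemma}

\begin{proof}
Take such a prime $p$; it does not divide $kB$. Let $\mathfrak p$ be a prime of $K_k$ above $p$, with Frobenius element $\sigma$. Then $\lambda$ has order $q$ modulo $\mathfrak p$. Hence every $k$th root $\vartheta$ of $\lambda$ satisfies
\[
\sigma(\vartheta)\equiv\vartheta^{kq+\epsilon}\equiv\vartheta^\epsilon\pmod{\mathfrak p}.
\]
In particular $\sigma(\lambda)\equiv\lambda^\epsilon$. As $\sigma(\lambda)=\lambda^{\pm1}$ and $q>2$, this forces $\sigma(\lambda)=\lambda^\epsilon$. The $k$th roots of $\lambda^\epsilon$ are distinct modulo $\mathfrak p$, so $\sigma(\vartheta)=\vartheta^\epsilon$ for all $\vartheta$. Thus $\sigma$ depends only on $k$ and $\epsilon$, and it is central in the Galois group.

Let $f\le X^{\delta/10}$ be square-free and coprime to $kB$, and put $L=K_k(\zeta_f)$. Ramification shows that $K_k\cap\Q(\zeta_f)=\Q$. Choose a cyclotomic field $F$ containing $K$ and $\zeta_{12kf}$. The extension $LF/F$ is abelian, so (Z) implies that the Dedekind zeta function $\zeta_{LF}(s)$ has no zero with $\Re s>1-\delta$. The same is true of $\zeta_L(s)$, because $LF/L$ is abelian and so $\zeta_{LF}/\zeta_L$ is entire.

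The degree and absolute discriminant of $L$ satisfy $n_L\le2k^2f$ and $\log d_L\ll n_L\log(2kf)$, by \cite[Proposition 6]{Se}. Put $x=2kX+1$. We apply the explicit formula of Lagarias and Odlyzko \cite[Theorem 7.1]{LO}, truncated at height $x$, and bound $|x^\rho|$ by $x^{1-\delta}$ at every zero $\rho$. The resulting error is $O(x^{1-\delta}(\log d_L+n_L\log x)\log x)$. So the number of primes $p\le x$ with Frobenius $\sigma$ and $p\equiv\epsilon\bmod f$ is
\[
\frac{\li(x)}{[K_k:\Q]\,\varphi(f)}+O\big(k^2fx^{1-\delta}\log^2x\big).
\]
For the primes we are counting, $p-\epsilon$ has no prime factor $\ell\le X^{\delta/20}$ with $\ell\nmid kB$. An upper bound sieve of level $X^{\delta/10}$ bounds their number by
\[
\ll\frac{x}{k\varphi(k)\log x}\cdot\frac k{\varphi(k)\log X}+k^3X^{1-\delta+\delta/5}\log^2X,
\]
which gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lucas}]
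Let $0<\eta\le\delta/30$, let $X$ be large in terms of $\eta$, and let $q\in(X,2X]$ be prime. If a prime $p\le X^{1+2\eta}$ divides $x_q$, then $m_p=q$. For large $X$ this forces $p\nmid B$. Then $m_p$ divides $p-1$ or $p+1$, so $p=kq\pm1$ with $k\le2X^{2\eta}$.

Sum Lemma \ref{lem:cheb} over these $k$, using $\sum_{k\le Y}k/\varphi(k)^2\ll\log2Y$. The number of such $q$ is $O(\eta X/\log X)$, with a constant independent of $\eta$. We may thus fix $\eta$ so that, for all large $X$, at least half of the primes $q\in(X,2X]$ lie in $D_z$ whenever $z\le X^{1+2\eta}$.

Taking $X=N/2$ gives $\#A(N,z)\gg N/\log N$ for $z\le N^{1+\eta}$. Together with Corollary \ref{cor:min}, this proves the first assertion.

For large $z$, every finite $m_p$ with $p\le z$ is composed of primes up to $z$. The case of equality in \eqref{eq:dens} then gives
\[
M(z)\ge V(z)\Big(1+\sum_{q\le z,\ q\in D_z}\frac1q\Big).
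\]
The dyadic intervals inside $[z^{1/(1+2\eta)},z]$ contribute $\gg1$ to the sum, and the second assertion follows.
\end{proof}

\end{document}
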